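\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bL}{\mathbf L}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfB}{\mathsf B}
\newcommand{\Coh}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Dmod}{\mathsf{D\textrm{-}mod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Nilp}{\mathsf{Nilp}}
\newcommand{\Bun}{\mathbf{Bun}}
\newcommand{\rBun}{\overline{\mathbf{Bun}}}
\newcommand{\Eis}{\mathsf{Eis}}
\newcommand{\Eiss}{\mathsf{Eis}^{\mathsf{spec}}}
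\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\gr}{\mathsf{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Langlands duality for categorified Hall algebras of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective complex curve of genus at least three. We prove that the geometric Langlands equivalences for the groups $\GL_n$ assemble into an $\E_1$-monoidal equivalence, once the derived factor coming from the centre is removed on both sides. The equivalence identifies the Eisenstein product of D-modules on the stacks of vector bundles with the reduced form of the de Rham categorified Hall algebra of Porta and Sala. The proof rests on a rigidity theorem: the iterated Hall products have only scalar automorphisms, so the binary product determines the whole $\E_1$-structure. Rigidity follows from the geometry of the underived stacks of flags of connections, which we show to be irreducible local complete intersections whose forgetful maps are small. Finally, we identify the monoidal category of spherical Eisenstein sheaves with a category of coherent sheaves on commuting stacks. In particular, it depends only on the genus.
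\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two categorified Hall algebras attached to a smooth projective complex curve $X$ of genus $g$. The first consists of coherent sheaves on the stacks of vector bundles with connection. The second consists of D-modules on the stacks of vector bundles, and is the geometric form of the classical Hall algebra of a curve. Porta and Sala \cite[\S1.3]{PS} conjectured that the two are monoidally equivalent, as a form of the geometric Langlands correspondence. We prove this for $g\ge3$, for the natural products on both sides, in the reduced setting described below.

We first recall the two products and explain what the geometric Langlands theorem leaves open.

\subsection{Review of the two Hall products}

Let $\bL_n$ be the derived stack of rank $n$ connections on $X$, and let $\bL_{n_1,n_2}$ be the stack of short exact sequences. The diagram
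\[
\bL_{n_1}\times\bL_{n_2}\xleftarrow{\ p\ }\bL_{n_1,n_2}\xrightarrow{\ q\ }\bL_{n_1+n_2}
\]
defines a product $q_*p^*$, which Porta and Sala promote to an $\E_1$-monoidal structure on $\bigoplus_n\Coh(\bL_n)$. This is their de Rham categorified Hall algebra, or \emph{Cat-HA}. The same diagram for the stacks $\Bun_n$ of vector bundles defines the Eisenstein product $q_!p^*$ on $\bigoplus_n\Dmod(\Bun_n)$.

The geometric Langlands theorem \cite{GLC1,GLC5} gives equivalences
\[
\LL_n\colon\Dmod(\Bun_n)\xrightarrow{\ \sim\ }\IndCoh_{\Nilp}(\bL_n)\ .
\]
One can transport the Hall structure along them. The question is whether the result is the Eisenstein structure. By \cite{GLC3}, the two binary products are isomorphic, up to a translation and a shift. A monoidal equivalence needs more: these isomorphisms must respect associativity, and then an infinite sequence of higher homotopies.

Both sides contain a factor which comes from the centre of $\GL_n$. On the spectral side, $\bL_n\simeq L_n\times\Omega$ for $g\geq 2$, where $L_n$ is the classical truncation and $\Omega=\Spec(\C[\epsilon])$ with $\epsilon$ in degree $-1$. On the automorphic side, $\Bun_n$ is a $\G_m$-gerbe over its rigidification $\rBun_n=\Bun_n/\sfB\G_m$. We use the word \emph{reduced} for the theory based on $L_n$ and $\rBun_n$. In rank one this means using the Picard scheme in place of the Picard stack, as in Laumon's transform \cite{Lau}.

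\subsection{Main results}

\subsubsection*{The reduced Cat-HA}

For a sequence $\bn=(n_1,\dots,n_k)$ of positive integers with sum $n$, let $L_\bn$ be the classical stack of connections with a flag of subconnections of type $\bn$. Put
\[
d_\bn=(2g-2)\sum_{i\le j}n_in_j+k\ .
\]

\begin{theorem}[see Theorem~\ref{thm:geometry} and Proposition~\ref{prop:hall}]\label{thm:A}
Let $g\ge2$. The stack $L_\bn$ is an irreducible local complete intersection of dimension $d_\bn$. Convolution along these underived stacks defines an $\E_1$-monoidal structure $\circledast$ on
\[
\sfH_X=\bigoplus_n\Coh(L_n)\ ,
\]
whose Grothendieck ring is the de Rham K-theoretical Hall algebra of \cite{PS}. If $g\ge3$, the forgetful map $L_\bn\to L_n$ is small onto its image.
\end{theorem}

\subsubsection*{Rigidity}

The category $\sfH_X$ is graded by the rank and by the weight of the scalar automorphisms.

\begin{theorem}[see Theorem~\ref{thm:rigid} and Corollary~\ref{cor:unique}]\label{thm:B}
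Let $g\ge3$. The space of automorphisms of each graded component of each iterated product $\sfH_X^{\otimes k}\to\sfH_X$ is the discrete group $\C^\times$. Any $\E_1$-monoidal structure on $\sfH_X$ whose binary product is isomorphic to $\circledast$ is equivalent to $\circledast$.
\end{theorem}

\subsubsection*{Langlands duality}

The Eisenstein product, with the translation and shift of \cite{GLC3}, defines an $\E_1$-monoidal structure $\star$ on $\sfD_X=\bigoplus_n\Dmod(\rBun_n)$; see Construction~\ref{con:aut}.

\begin{theorem}[Cat-HA version of the geometric Langlands correspondence]\label{thm:C}
Let $g\ge3$. The inverse Langlands functors define a fully faithful $\E_1$-monoidal functor
\[
\Phi\colon(\sfH_X,\circledast)\longrightarrow(\sfD_X,\star)\ ,
\]
whose image contains all compact objects. It induces an $\E_1$-monoidal equivalence
\[
\bigoplus_n\IndCoh_{\Nilp}(L_n)\simeq\bigoplus_n\Dmod(\rBun_n)\ ,
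\]
where the left-hand side is a monoidal quotient of the ind-completion of $\sfH_X$. Up to isomorphism, the monoidal structures on $\Phi$ form a torsor under $\C^\times$.
\end{theorem}

No condition on singular support is imposed on the source of $\Phi$. Applying the theorem to the objects generated in rank one gives a comparison of perverse and coherent categorifications, a question also raised in \cite[\S1.3]{PS}. Let $C_n$ be the classical stack of solutions of $\sum_{i=1}^g[x_i,y_i]=0$ in $n\times n$ matrices, up to conjugation.

\begin{corollary}\label{cor:D}
Let $g\ge3$. The thick monoidal subcategory of $\sfD_X$ generated by the constant sheaves on the Picard varieties $\mathsf{Pic}^d(X)$ is $\E_1$-monoidally equivalent to the thick monoidal subcategory of $\bigoplus_n\Coh(C_n)$ generated by the skyscraper sheaves of all weights at $0\in C_1$. In particular, it depends only on $g$.
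\end{corollary}

\begin{remark}
Theorem~\ref{thm:C} falls short of the strongest possible statement in two ways. First, it omits $g\le2$. In genus two the only missing input is smallness. Second, we do not prove that the unreduced equivalence $\bigoplus_n\LL_n$ is $\E_1$-monoidal. There the class $\epsilon$ gives higher automorphisms of the products, and our argument does not apply.
\end{remark}

\subsection{Historical background}

Schiffmann and Vasserot \cite{SV} related the spherical Hall algebra of a curve to the K-theory of the stacks $C_n$, and interpreted this relation as a form of Langlands duality; see also \cite{NSS}. In genus zero, Shan, Varagnolo and Vasserot \cite{SVV} compared perverse and coherent categorifications and proved a weak form of monoidality. Corollary~\ref{cor:D} is an analogue in higher genus, without the grading that records the quantum parameter. Yuan \cite{Yuan} studies the Eisenstein product as an $\E_1$-structure, and uses the Langlands correspondence to construct canonical bases. In \cite{GLC3} the compatibility with Eisenstein series is stated for one parabolic subgroup at a time. We know of no earlier proof of a monoidal statement in higher genus.

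The geometry of $L_n$ itself is due to Simpson \cite{Sim} and Beilinson--Drinfeld \cite{BD}. Removing the trace of the obstruction space is a standard device, applied to categories of coherent sheaves by P\u{a}durariu and Toda \cite{PT}. Our estimates use the quadratic cone of Goldman--Millson \cite{GM} and a degeneration by weights. Aizenbud and Avni \cite{AA} use degenerations of this kind for semisimple Lie algebras. The cocycle argument in \S\ref{ss:unique} is classical; compare \cite{ENO}.

\subsection{Outline}

In \S\ref{s:flags} we estimate the dimensions of stacks of flags and construct the reduced Cat-HA. In \S\ref{s:rigid} we prove rigidity. These two sections do not use the Langlands correspondence. Theorem~\ref{thm:C} is proved in \S\ref{s:langlands}, and Corollary~\ref{cor:D} in \S\ref{s:spherical}.

\subsection{Notations and convention}

The curve $X$ is connected, of genus $g\ge2$. Categories of complexes are $\C$-linear stable $\infty$-categories, functors between them are $\C$-linear and derived, and degrees are cohomological. Fiber products are derived unless we say otherwise. We omit rank zero and work with non-unital $\E_1$-structures. The unital statements follow by adjoining a unit in rank zero.

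Let $P_\bn\subset\GL_n$ be the stabilizer of a flag of type $\bn$, so that $d_\bn=(2g-2)\dim P_\bn+k$. The derived stack $\bL_\bn$ of $P_\bn$-connections is quasi-smooth of virtual dimension $(2g-2)\dim P_\bn$, and its truncation is $L_\bn$. The map $p\colon\bL_\bn\to\prod_i\bL_{n_i}$ takes the associated graded and is quasi-smooth. The map $q\colon\bL_\bn\to\bL_n$ forgets the flag and is schematic and proper \cite[\S\S3--4]{PS}. We use the same letters for their truncations, and put $M_\bn=\prod_iL_{n_i}$. By \cite{Sim}, $L_n$ is irreducible, and is the quotient of a quasi-projective scheme by a linearized action of $\GL_n$.

Let $\Lambda$ be the semigroup $\Z_{>0}\times\Z$. Its cochains are the normalized cochains of the commutative monoid $\Lambda\cup\{0\}$, whose classifying space is that of its group completion $\Z^2$. Hence
\begin{equation}\label{eq:lambda}
H^2(\Lambda,\C^\times)\simeq\C^\times\ ,\qquad H^i(\Lambda,\C^\times)=0\quad\text{for }i\ge3\ .
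\end{equation}

\section{Moduli stacks of flags of connections}\label{s:flags}

The aim of this section is to prove Theorem~\ref{thm:A}. All its parts follow from one dimension estimate for connections with two flags.

\subsection{A complete intersection}

Let $I$ be obtained from $\{(i,j):1\le i<j\le m\}$ by deleting $c$ pairs. Let $\mathfrak u_I$ be the space of $m\times m$ matrices supported on $I$, and put
\[
V_I=\{(x,y,x',y')\in\mathfrak u_I^4:[x,y]+[x',y']=0\}\ .
\]

\begin{lemma}\label{lem:ci}
The codimension of $V_I$ in $\mathfrak u_I^4$ is at least $\binom{m-1}{2}-4c$.
\end{lemma}

\begin{proof}
Deleting $c$ pairs lowers the ambient dimension by $4c$ and does not raise $\dim V_I$. So we may assume $c=0$. The equations are
\[
f_{ij}=\sum_{i<l<j}\big(x_{il}y_{lj}-y_{il}x_{lj}+x'_{il}y'_{lj}-y'_{il}x'_{lj}\big)\ ,\qquad j-i\ge2\ ,
\]
and there are $\binom{m-1}{2}$ of them. For a small $\eta>0$, assign the weights
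\[
\begin{aligned}
\mathsf{wt}(x_{ij})&=-(j-i)^2-\eta i\ ,&\qquad \mathsf{wt}(y_{ij})&=-(j-i)^2\ ,\\
\mathsf{wt}(x'_{ij})&=-(j-i+\tfrac12)^2-\eta i\ ,& \mathsf{wt}(y'_{ij})&=-(j-i-\tfrac12)^2\ .
\end{aligned}
\]
Call $j-i$ the length of a variable with indices $(i,j)$. Take a monomial of $f_{ij}$ whose $x$- or $x'$-variable has length $a$ and whose other variable has length $b$. At $\eta=0$ its weight is $-\frac12(j-i)^2-\frac12(a-b)^2$ if it is unprimed, and $-\frac12(j-i)^2-\frac12(a-b+1)^2$ if it is primed. Exactly two monomials attain the maximum, and $\eta$ breaks the tie. The leading monomial of $f_{ij}$ is therefore
\[
x_{i,i+a}\,y_{i+a,j}\quad\text{if }j-i=2a\ ,\qquad x'_{i,i+a}\,y'_{i+a,j}\quad\text{if }j-i=2a+1\ .
\]
Either variable of such a monomial determines $(i,j)$. The leading monomials are thus pairwise coprime, and the $f_{ij}$ form a regular sequence.
\end{proof}

\subsection{Dimension estimates}

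Two Jordan--H\"older filtrations $F,F'$ of a connection of length $m$ have a \emph{relative position} $w\in\mathfrak S_m$. It is defined by the condition that $\gr^F_i\gr^{F'}_j\ne0$ if and only if $j=w(i)$. We have $w=1$ if and only if $F=F'$.

Let $Z(m,r,\ell)\subset L_\bn\times_{L_n}L_\bn$ be the constructible set of connections $E$ with two flags of type $\bn$ such that:
\begin{itemize}
\item $E$ has length $m$, and has $r$ isomorphism classes of Jordan--H\"older factors;
\item the two flags admit Jordan--H\"older refinements whose relative position has $\ell$ inversions.
\end{itemize}
If this set is non-empty, then $m\ge k$ and $m\ge r$.

\begin{proposition}\label{prop:estimate}
We have
\[
\dim Z(m,r,\ell)\le d_\bn-(2g-3)(m-k)-(2g-1)(m-r)-(2g-5)\ell\ .
\]
\end{proposition}

\begin{proof}
The Riemann--Hilbert correspondence is an analytic isomorphism compatible with flags. So we may work with representations of $\Gamma=\pi_1(X)$.

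Two Jordan--H\"older filtrations in relative position $w$ have a common linear splitting $\C^n=\bigoplus_{i=1}^mW_i$. Their common stabilizer is $H=G_0\ltimes N$, where
\[
G_0=\prod_i\GL(W_i)\ ,\qquad\mathfrak n=\mathsf{Lie}(N)=\bigoplus_{i<j,\ w(i)<w(j)}\Hom(W_j,W_i)\ .
\]
Fix $w$, the dimensions of the $W_i$, and a partition of $\{1,\dots,m\}$ into $r$ classes. Consider the locus in $[\Hom(\Gamma,H)/H]$ where the representations $W_i$ are irreducible, and isomorphic exactly when their indices lie in the same class. Finitely many such loci cover $Z(m,r,\ell)$ through representable maps, so it suffices to bound the dimension of one of them.

Let the class $a$ have $m_a$ elements, each with $\dim W_i=s_a$. The variety of irreducible representations of dimension $s$ has dimension $(2g-2)s^2+2$. Our locus therefore lies over a locus in $[\Hom(\Gamma,G_0)/G_0]$ of dimension
\begin{equation}\label{eq:base}
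(2g-2)\sum_as_a^2+2r-m\ .
\end{equation}
Fix a point $\rho_0\colon\Gamma\to G_0$ of the latter, with distinct irreducible factors $S_1,\dots,S_r$. The fiber over it is $[R/N]$, where $R\subset N^{2g}$ is the scheme of lifts of $\rho_0$ to $H$.

A cocharacter of the centre of $G_0$ contracts $R$ to the split lift. Hence $\dim R$ is the dimension of the tangent cone at that point. This cone is contained in the set of cocycles $z\in Z^1(\Gamma,\mathfrak n)$ whose second-order obstruction $z\cup z\in H^2(\Gamma,\mathfrak n)$ vanishes. Write $h^i=\dim H^i(\Gamma,\mathfrak n)$. The coboundaries have dimension $\dim\mathfrak n-h^0$, so
\[
\dim[R/N]\le\dim Q-h^0\ ,\qquad\text{where }Q=\{z\in H^1(\Gamma,\mathfrak n):z\cup z=0\}\ .
\]

Let $I_a$ be the set of pairs $i<j$ in the class $a$ with $w(i)<w(j)$, and write $|I_a|=\binom{m_a}{2}-c_a$. Then $\sum_ac_a\le\ell$. Schur's lemma, Poincar\'e duality and the Euler characteristic give
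\[
h^0=h^2=\sum_a|I_a|\ ,\qquad h^1=(2g-2)\dim\mathfrak n+2h^0\ .
\]
The cup product with values in $\Ext^2(S_a,S_a)\simeq\C$ is a symplectic form on $\Ext^1(S_a,S_a)$, a space of dimension at least four. Choose a four-dimensional symplectic subspace for each $a$. This gives a subspace $\bigoplus_a\mathfrak u_{I_a}^4$ of $H^1(\Gamma,\mathfrak n)$ which meets $Q$ in $\prod_aV_{I_a}$. The codimension of a cone is at least that of any of its linear sections. So Lemma~\ref{lem:ci} yields
\begin{equation}\label{eq:fiber}
\dim[R/N]\le h^1-h^0-\sum_a\Big(\tbinom{m_a-1}{2}-4c_a\Big)\le(2g-2)\dim\mathfrak n+(m-r)+3\ell\ .
\end{equation}

Let $P$ be the stabilizer of the first Jordan--H\"older filtration. Each inversion of $w$ removes a non-zero block from $P$, and each refinement of a flag lowers the dimension of its stabilizer. Therefore
\[
\sum_as_a^2+(m-r)+\dim\mathfrak n+\ell\le\dim P\le\dim P_\bn-(m-k)\ .
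\]
It follows that the sum of \eqref{eq:base} and \eqref{eq:fiber} is at most
\[
(2g-2)\big(\dim P_\bn-(m-k)-(m-r)-\ell\big)+r+3\ell\ .
\]
This is the asserted bound, since $r=k+(m-k)-(m-r)$.
\end{proof}

\begin{definition}
Let $U_\bn\subset L_\bn$ be the open substack where the graded pieces are pairwise non-isomorphic connections whose underlying vector bundles are stable. For $i\ge1$, let $Y_i\subset L_n$ be the closed locus where the fiber of $q\colon L_\bn\to L_n$ has dimension at least $i$.
\end{definition}

The group stack $\bL_1$ is equivalent to $L_1\times\Omega$. Let $\tau_n\colon\bL_n\to\Omega$ be the determinant followed by the projection to $\Omega$.

\begin{theorem}\label{thm:geometry}
\hfill
\begin{enumerate}
\item The stack $L_\bn$ is an irreducible local complete intersection of dimension $d_\bn$, and $U_\bn$ is dense in it.
\item The stack $L_n$ is the derived fiber of $\tau_n$ over the point of $\Omega$, and the following square is cartesian in derived stacks:
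\[
\begin{tikzcd}
L_\bn\arrow{r}\arrow{d}{p}&\bL_\bn\arrow{d}{p}\\
M_\bn\arrow{r}&\prod_i\bL_{n_i}
\end{tikzcd}
\]
\item If $g\ge3$, then $q^{-1}(Y_i)$ has codimension at least $i+1$ in $L_\bn$ for every $i\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L'$ be the derived fiber of $(\tau_{n_i})_i\circ p\colon\bL_\bn\to\Omega^k$. Its truncation is $L_\bn$. For a $P_\bn$-connection $E$ with adjoint connection $\mathfrak p_E$, the traces on the graded pieces give a surjection $\mathfrak p_E\to\cO_X^k$, and hence a surjection on $H^2_{\mathsf{dR}}$. Therefore $L'$ is quasi-smooth of virtual dimension $d_\bn$. Proposition~\ref{prop:estimate} with $\ell=0$ gives $\dim L_\bn\le d_\bn$. So $L'$ is locally cut out by a regular sequence. It is thus classical, and is a local complete intersection of pure dimension $d_\bn$. Applying this to $\bn$ and to each $(n_i)$ proves (2).

The same estimate shows that the open locus $U'$ where $m=k=r$ is dense. This is the locus where the graded pieces are irreducible and pairwise non-isomorphic. There $\Hom$ and $\Ext^2$ between distinct pieces vanish. Building the flag one step at a time, we see that $U'\to p(U')$ is a tower of vector bundles. Since $p(U')$ is open in the irreducible stack $M_\bn$, the stack $L_\bn$ is irreducible. A stable bundle of degree zero carries connections, all of them irreducible. So $U_\bn$ is a non-empty open substack of $U'$. This proves (1).

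Two distinct flags of type $\bn$ have distinct refinements, so $\ell\ge1$ off the diagonal of $L_\bn\times_{L_n}L_\bn$. For $g\ge3$ the complement of the diagonal therefore has dimension less than $d_\bn$. Its first projection has fibers of dimension at least $i$ over $q^{-1}(Y_i)$. Hence $\dim q^{-1}(Y_i)+i<d_\bn$.
\end{proof}

\subsection{The reduced categorified Hall algebra}

Write $i\colon L_n\to\bL_n$ for the inclusion.

\begin{proposition}\label{prop:hall}
The stacks $L_\bn$ define an $\E_1$-monoidal structure $\circledast$ on $\sfH_X$, whose $k$-fold product is $q_*p^*(\cF_1\boxtimes\dots\boxtimes\cF_k)$. There is a natural equivalence
\begin{equation}\label{eq:istar}
i_*(\cF\circledast\cG)\simeq q_*p^*(i_*\cF\boxtimes i_*\cG)\ .
\end{equation}
\end{proposition}

\begin{proof}
The $\bL_\bn$ are the components of a $2$-Segal object \cite[\S4.1]{PS}. We show that their truncations still satisfy the $2$-Segal condition in derived stacks. Let $\bn'$ be obtained from $\bn$ by replacing $n_j$ with a sequence $\mathbf m$ of sum $n_j$. By Theorem~\ref{thm:geometry}, the maps $p\colon L_\bn\to M_\bn$ and $L_\bn\to L_{n_j}$ are quasi-smooth. Hence $L_\bn\times_{L_{n_j}}L_{\mathbf m}$ is quasi-smooth, of virtual dimension
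\[
d_\bn+d_{\mathbf m}-d_{(n_j)}=d_{\bn'}\ .
\]
Its truncation is $L_{\bn'}$, which has this dimension. So the fiber product is classical and equals $L_{\bn'}$.

We now have a $2$-Segal object with $p$ quasi-smooth and $q$ schematic and proper. The lax monoidal functor $\Coh$ of \cite[\S4.2]{PS} turns it into an $\E_1$-monoidal category. The equivalence \eqref{eq:istar} is base change for the square in Theorem~\ref{thm:geometry}(2).
\end{proof}

The functor $i_*$ is an isomorphism on Grothendieck groups, so \eqref{eq:istar} completes the proof of Theorem~\ref{thm:A}.

\section{Rigidity of the Hall product}\label{s:rigid}

In this section $g\ge3$. The scalar automorphisms of connections give a weight decomposition $\Coh(L_n)=\bigoplus_{w\in\Z}\Coh(L_n)_w$. The Hall product adds ranks and weights, so $\sfH_X$ is graded by $\Lambda$.

\subsection{Automorphisms of iterated products}

\begin{lemma}\label{lem:units}
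Every invertible function on $U_\bn$ is constant.
\end{lemma}

\begin{proof}
Let $N_n$ be the moduli space of semistable bundles of rank $n$ and degree zero. It is a normal projective variety of dimension $(g-1)n^2+1$. The complement of the stable locus $N_n^{\mathsf s}$ is the union of the images of $N_a\times N_b$ with $a+b=n$, and these have codimension at least $2ab(g-1)-1\ge2$. So the functions on $N_n^{\mathsf s}$ are constant.

The connections with stable underlying bundle form a $\G_m$-gerbe over a smooth variety $A_n$, which is an affine bundle over $N_n^{\mathsf s}$. The invertible functions on $A_n$, and hence on $\prod_iA_{n_i}$, are therefore constant. Removing the diagonals does not change this, because they have codimension at least two. Finally, $U_\bn$ is a tower of vector bundles over a gerbe over the resulting open subset.
\end{proof}

\begin{theorem}\label{thm:rigid}
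For every $\bn=(n_1,\dots,n_k)$ with $k\ge1$ and every $\bw\in\Z^k$, the product
\[
\mu\colon\Coh(L_{n_1})_{w_1}\otimes\dots\otimes\Coh(L_{n_k})_{w_k}\longrightarrow\Coh(L_n)
\]
satisfies $\Ext^j(\mu,\mu)=0$ for $j<0$, and its automorphism group is $\C^\times$.
\end{theorem}

\begin{proof}
Write $M=M_\bn$, $U=U_\bn$ and $T=\G_m^k$.

\emph{Step 1: passage to kernels.} The source of $\mu$ is $\Coh(M)_\bw$ by the K\"unneth formula \cite[\S4.2]{DG1}. The functor $\IndCoh(M)\to\QCoh(M)$ has a fully faithful left adjoint, so precomposition with it is fully faithful. Hence $\mu$ has the same endomorphisms as the continuous functor $q_*p^*\colon\QCoh(M)_\bw\to\QCoh(L_n)$.

Continuous functors $\QCoh(M)\to\QCoh(L_n)$ are the same as objects of $\QCoh(M\times L_n)$, by \cite{BFN}. The kernel of $q_*p^*$ is
\[
K=\pi_*\cO_{L_\bn}\ ,\qquad\text{where }\pi=(p,q)\colon L_\bn\to M\times L_n\ .
\]
The torus $T$ acts by scalar automorphisms on the points of $M$, and so decomposes $K$ into weight summands. One of them, say $K_\bw$, is the kernel of $\mu$. Put $\mathcal N=\pi^*K_\bw$. Distinct summands are orthogonal, so
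\[
\RHom(\mu,\mu)\simeq\RHom(K_\bw,K)\simeq\RHom(\mathcal N,\cO_{L_\bn})\ .
\]

\emph{Step 2: restriction to $U$.} Factor $\pi$ as the graph $L_\bn\to M\times L_\bn$ of $p$ followed by $\mathsf{id}\times q$. The graph is an affine morphism, because $M$ has affine diagonal. The map $\mathsf{id}\times q$ is proper. Hence $K$ is bounded, and it lies in degrees $<i$ off $M\times Y_i$. Since $\pi^*$ is right $t$-exact, $\mathcal N$ is bounded above and $\cH^i(\mathcal N)$ is supported on $q^{-1}(Y_i)$ for $i\ge1$.

Let $Z$ be the complement of $U$. The stack $L_\bn$ is Cohen--Macaulay, so the local cohomology complex $\underline\Gamma_{Z'}\cO$ of a closed subset $Z'$ lies in degrees at least $\operatorname{codim}Z'$. Since $U$ is dense, $\RHom(\tau^{\le0}\mathcal N,\underline\Gamma_Z\cO)$ lies in degrees $\ge1$. For $i\ge1$ we have
\[
\RHom\big(\cH^i(\mathcal N)[-i],\underline\Gamma_Z\cO\big)\simeq\RHom\big(\cH^i(\mathcal N),\underline\Gamma_{Z\cap q^{-1}(Y_i)}\cO\big)[i]\ ,
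\]
and this lies in degrees $\ge1$ by Theorem~\ref{thm:geometry}(3). Thus $\RHom(\mathcal N,\underline\Gamma_Z\cO)$ lies in degrees $\ge1$. It follows that the restriction map
\begin{equation}\label{eq:res}
\Ext^j(\mathcal N,\cO_{L_\bn})\longrightarrow\Ext^j(\mathcal N|_U,\cO_U)
\end{equation}
is injective for $j\le0$.

\emph{Step 3: computation on $U$.} By base change, $\pi^*K|_U$ is the direct image of the structure sheaf of $W=U\times_{M\times L_n}L_\bn$. A point of $W$ over a classical scheme $S$ consists of a family $(E,F)$ in $U(S)$, a second flag $F'$ on $E$, and isomorphisms $\gr_i^{F'}\simeq\gr_i^F$. On every fiber the pieces $\gr_i^F$ are irreducible and pairwise non-isomorphic. Cohomology and base change therefore give $\Hom(\gr_i^F,\gr_j^F)=0$ for $i\ne j$, and $\End(\gr_i^F)=\cO(S)$. So the maps $F_i'\to E/F_i$ vanish, $F'=F$, and the isomorphisms are scalars.

The truncation of $W$ is thus $U\times T$. In particular $W\to U$ is affine, the complex $\pi^*K|_U$ lies in degrees $\le0$, and its $\cH^0$ is $\cO_U\otimes\C[T]$. The weight decomposition of $K$ induces the decomposition of $\C[T]$ into characters. The counit $\pi^*K\to\cO$ is evaluation at $1\in T$, so it identifies $\cH^0(\mathcal N|_U)$ with $\cO_U$.

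Consequently the target of \eqref{eq:res} is zero for $j<0$, and is $\cO(U)$ for $j=0$. The resulting injection $\Ext^0(K_\bw,K_\bw)\to\cO(U)$ sends $\phi$ to $\cH^0(\pi^*\phi|_U)$, so it is a homomorphism of $\C$-algebras. It takes automorphisms to invertible functions, and these are constant by Lemma~\ref{lem:units}.
\end{proof}

\subsection{Uniqueness of the monoidal structure}\label{ss:unique}

\begin{corollary}\label{cor:unique}
Let $\circledast'$ be an $\E_1$-monoidal structure on $\sfH_X$ whose binary product is isomorphic to that of $\circledast$. Then the identity functor admits the structure of an $\E_1$-monoidal equivalence $(\sfH_X,\circledast)\simeq(\sfH_X,\circledast')$. Up to isomorphism, these structures form a torsor under $\C^\times$.
\end{corollary}

\begin{proof}
Both products respect the decomposition $\sfH_X=\bigoplus_{\lambda\in\Lambda}\sfH_\lambda$. Consider the non-symmetric operad with set of colours $\Lambda$ and one operation $(\lambda_1,\dots,\lambda_k)\to\sum_i\lambda_i$ for each non-empty sequence. Each of the two structures is a map from this operad to the endomorphism $\infty$-operad of the family $(\sfH_\lambda)$.

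Every iterated product for $\circledast'$ is isomorphic to the corresponding one for $\circledast$. So both maps factor through the suboperad formed by the connected components of these products. By Theorem~\ref{thm:rigid}, each of these components is $\sfB\C^\times$. The suboperad is therefore enriched in ordinary groupoids, and Mac Lane's coherence theorem applies. Each structure is determined by its binary product and its associator. A monoidal structure on the identity functor is a family of isomorphisms
\[
J_{\lambda,\lambda'}\colon\circledast_{\lambda,\lambda'}\simeq\circledast'_{\lambda,\lambda'}
\]
which intertwines the two associators.

Choose any family $J$. Its failure to intertwine the associators on $\sfH_\lambda\otimes\sfH_{\lambda'}\otimes\sfH_{\lambda''}$ is an automorphism of the triple product, and hence a scalar $c(\lambda,\lambda',\lambda'')\in\C^\times$. The two pentagon identities show that $c$ is a $3$-cocycle on $\Lambda$. Rescaling $J$ by a $2$-cochain changes $c$ by the coboundary of that cochain. By \eqref{eq:lambda} we can therefore arrange that $c=1$. Two families with $c=1$ differ by a $2$-cocycle, and automorphisms of the identity functor change them by coboundaries. The last assertion now follows from \eqref{eq:lambda}.
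\end{proof}

\section{A Cat-HA version of the geometric Langlands correspondence}\label{s:langlands}

In this section we show that the reduced Langlands functor respects binary products. Theorem~\ref{thm:C} will then follow from rigidity.

\subsection{The automorphic Hall category}

Fix a square root of $\omega_X$. Let $\vartheta$ be this line bundle or its inverse, the sign being fixed by Theorem~\ref{thm:glc} below. Let $\Bun_\bn$ be the stack of vector bundles with a flag of subbundles of type $\bn$. It has the forgetful map $q$ to $\Bun_n$ and the translated map
\[
p\colon\Bun_\bn\longrightarrow\prod_i\Bun_{n_i}\ ,\qquad E\longmapsto\big(\gr_iE\otimes\vartheta^{\sum_{j>i}n_j-\sum_{j<i}n_j}\big)_i\ .
\]
The exponents add up under refinement of flags. So these stacks form a non-unital $2$-Segal object: the Waldhausen construction, with its two outer faces twisted by powers of $\vartheta$.

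The map $p$ is smooth and its fibers have unipotent stabilizers. The functors $p_*q^!$ are therefore continuous and make $\bigoplus_n\Dmod(\Bun_n)$ an $\E_1$-coalgebra. They have left adjoints $\Eis=q_!p^*$, see \cite{DG2}, which make it an $\E_1$-algebra. This algebra is graded by $\Lambda$, through rank and degree.

On the spectral side, let $\Eiss=q_*p^*$ be the Hall product on the categories $\IndCoh(\bL_n)$. It preserves nilpotent singular support \cite[\S13]{AG}. We use the following form of the geometric Langlands theorem.

\begin{theorem}[{\cite[\S1]{GLC1}, \cite[Theorem~14.2.2]{GLC3}, \cite{GLC5}}]\label{thm:glc}
There are $\QCoh(\bL_n)$-linear equivalences $\LL_n\colon\Dmod(\Bun_n)\to\IndCoh_{\Nilp}(\bL_n)$, a function $s\colon\Lambda\times\Lambda\to\Z$, and isomorphisms of functors
\[
\LL_{n_1+n_2}\big(\Eis(\cF\boxtimes\cG)[s(\alpha,\beta)]\big)\simeq\Eiss(\LL_{n_1}\cF\boxtimes\LL_{n_2}\cG)\ ,
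\]
where $\cF$ and $\cG$ range over D-modules on the components $\alpha=(n_1,e_1)$ and $\beta=(n_2,e_2)$.
\end{theorem}

\begin{remark}
The cited papers use D-modules twisted by the gerbe of square roots of the determinant line bundle. We have trivialized these gerbes by the Pfaffian line bundles of \cite[\S4]{BD}, which are compatible with restriction to Levi subgroups. The twist by $\vartheta$ is the translation by $\rho_P(\omega_X)$ in \cite{GLC3}. Neither its sign nor the explicit value of $s$ matters below.
\end{remark}

The function $s$ is a $2$-cocycle. Indeed, both $\Eis$ and $\Eis[s]$ are associative up to isomorphism. On each triple of components, the triple product is then isomorphic to its shift by $\partial s$. Its value on constant sheaves is non-zero and locally bounded, so $\partial s=0$.

\begin{construction}\label{con:aut}
The products $V\otimes V'[s(\alpha,\beta)]$ extend to a graded $\E_1$-structure on $\bigoplus_\Lambda\Vect$, uniquely up to equivalence. This holds because the obstruction lies in $H^4(\Lambda,\C^\times)$ and the ambiguity in $H^3(\Lambda,\C^\times)$. Tensoring with this structure degree by degree gives an $\E_1$-structure $\star$ on $\bigoplus_n\Dmod(\Bun_n)$ with binary product $\Eis[s]$.

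The group $\sfB\G_m$ acts on all the stacks $\Bun_\bn$ by tensoring with constant lines, and so acts on this algebra by monoidal automorphisms. By descent along $\rho\colon\Bun_n\to\rBun_n$, the category of invariants is $\sfD_X$. It inherits an $\E_1$-structure $\star$ for which $\rho^!$ is monoidal. Up to shift, the product is pull-push through $\Bun_{n_1,n_2}/\sfB\G_m$.
\end{construction}

\subsection{Removing the centre}

Tensoring with the points of $\Omega\subset\bL_1$ defines a map $L_n\times\Omega\to\bL_n$. Through $\tau_n$ it lies over multiplication by $n$ on $\Omega$. By Theorem~\ref{thm:geometry}(2) it is an equivalence on the fibers over the point of $\Omega$. Hence it is an equivalence.

The scheme of singularities of $\bL_n$ classifies connections with an endomorphism. Under the above equivalence, its projection to the scheme of singularities of $\Omega$ is the trace. Nilpotent endomorphisms have trace zero, so
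\begin{equation}\label{eq:split}
\IndCoh_{\Nilp}(\bL_n)\simeq\IndCoh_{\Nilp}(L_n)\otimes\QCoh(\Omega)\ .
\end{equation}

The Hecke functors attached to the determinant character are translations by line bundles. Thus $\QCoh(\bL_1)\simeq\Dmod(\Bun_1)$ acts on $\Dmod(\Bun_n)$ by convolution. In particular, the action of $\QCoh(\Omega)$ through $\tau_n$ is the convolution action of $\Dmod(\sfB\G_m)\simeq\C[\epsilon]\textrm{-}\mathsf{Mod}$. Passing to right adjoints in the bar construction and using descent, we get
\[
\Dmod(\Bun_n)\otimes_{\QCoh(\Omega)}\Vect\simeq\Dmod(\rBun_n)\ .
\]
The right adjoint of the canonical functor from $\Dmod(\Bun_n)$ to this category is $\rho^!$.

Since $\LL_n$ is $\QCoh(\Omega)$-linear, it induces an equivalence
\begin{equation}\label{eq:Lbar}
\overline\LL_n\colon\Dmod(\rBun_n)\xrightarrow{\ \sim\ }\IndCoh_{\Nilp}(L_n)\qquad\text{with}\qquad\LL_n\circ\rho^!\simeq\iota\circ\overline\LL_n\ .
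\end{equation}
Here $\iota(\cF)=\cF\boxtimes\C$ in terms of \eqref{eq:split}. The functor $\iota$ has a left inverse, given by global sections on $\Omega$. Therefore $\LL_n\circ\rho^!$ has a left inverse.

For both $L_n$ and $\bL_n$, let $\Psi\colon\IndCoh\to\IndCoh_{\Nilp}$ be the right adjoint of the inclusion. By \eqref{eq:split} we have $\iota\circ\Psi\simeq\Psi\circ i_*$.

\begin{definition}
We put $\Phi=\overline\LL_n^{-1}\circ\Psi\colon\IndCoh(L_n)\to\Dmod(\rBun_n)$, and use the same letter for the restriction to $\sfH_X$.
\end{definition}

With this notation \eqref{eq:Lbar} gives
\begin{equation}\label{eq:Phi}
\LL_n\circ\rho^!\circ\Phi\simeq\Psi\circ i_*\ .
\end{equation}

\subsection{Comparison of the products}

The complexes $i_*\cF$ need not have nilpotent singular support. We therefore need the following complement to Theorem~\ref{thm:glc}.

\begin{lemma}\label{lem:psi}
There is an isomorphism $\Eiss\circ(\Psi\otimes\Psi)\simeq\Psi\circ\Eiss$ of functors on $\IndCoh(\bL_{n_1})\otimes\IndCoh(\bL_{n_2})$.
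\end{lemma}

\begin{proof}
We use the formalism of \cite[\S\S4, 7, 8]{AG}. For a closed conical set $Y$ of singularities, let $\Gamma_Y$ be the projector onto the complexes with singular support in $Y$. These projectors are compatible with products of stacks, and $\Gamma_Y\Gamma_{Y'}\simeq\Gamma_{Y\cap Y'}$. The projector $\Gamma_{\Nilp}$ is self-dual, because Serre duality preserves the singular support of coherent complexes.

Put $\mathbf M=\bL_{n_1}\times\bL_{n_2}$ and $n=n_1+n_2$. The ind-coherent kernel $\mathcal K$ of $\Eiss$ is the direct image of a shifted line bundle along the schematic map $(p,q)\colon\bL_{n_1,n_2}\to\mathbf M\times\bL_n$. Consider a pair $(\xi',\xi)$ of endomorphisms of $\gr E$ and of $E$. The singular codifferential of $(p,q)$ kills it exactly when $\xi$ preserves the flag and $\gr\,\xi=-\xi'$. By the bound for direct images \cite[Proposition~7.1.3(b)]{AG}, the singular support of $\mathcal K$ lies in the closed set $Y$ where $\xi$ and $-\xi'$ have the same characteristic polynomial.

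On $Y$, the endomorphism $\xi$ is nilpotent if and only if $\xi'$ is. Hence
\[
(\Gamma_{\Nilp}\otimes\mathsf{id})\mathcal K\simeq(\mathsf{id}\otimes\Gamma_{\Nilp})\mathcal K\ .
\]
These are the kernels of the two functors in the statement.
\end{proof}

\begin{proposition}\label{prop:binary}
The functor $\Phi\colon\sfH_X\to\sfD_X$ is fully faithful, and its image contains all compact objects. There is an isomorphism of functors $\Phi(\cF)\star\Phi(\cG)\simeq\Phi(\cF\circledast\cG)$.
\end{proposition}

\begin{proof}
For $\cF\in\Coh(L_n)$, the cone of $\Psi\cF\to\cF$ has zero image in $\QCoh(L_n)$. It is therefore infinitely connective, and has no non-zero maps to bounded complexes. This proves full faithfulness. The compact objects of $\IndCoh_{\Nilp}(L_n)$ are coherent and are fixed by $\Psi$, which proves the second claim.

For the last claim we have natural equivalences
\begin{align*}
\LL\rho^!(\Phi\cF\star\Phi\cG)&\simeq\LL(\rho^!\Phi\cF\star\rho^!\Phi\cG)&&\text{by Construction~\ref{con:aut},}\\
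&\simeq\Eiss(\Psi i_*\cF\boxtimes\Psi i_*\cG)&&\text{by Theorem~\ref{thm:glc} and \eqref{eq:Phi},}\\
&\simeq\Psi\,\Eiss(i_*\cF\boxtimes i_*\cG)&&\text{by Lemma~\ref{lem:psi},}\\
&\simeq\Psi i_*(\cF\circledast\cG)&&\text{by \eqref{eq:istar},}\\
&\simeq\LL\rho^!\Phi(\cF\circledast\cG)&&\text{by \eqref{eq:Phi}.}
\end{align*}
It remains to apply the left inverse of $\LL\circ\rho^!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:binary}, the image of $\sfH_X$ is a full subcategory of $\sfD_X$ closed under $\star$. So $\sfH_X$ carries an $\E_1$-structure $\circledast'$ for which $\Phi$ is monoidal, and whose binary product is isomorphic to $\circledast$. Corollary~\ref{cor:unique} makes $\Phi$ monoidal for $\circledast$, and shows that the possible choices form a torsor under $\C^\times$.

The ind-extension of $\Phi$ is the functor $\overline\LL^{-1}\circ\Psi$, which is therefore monoidal. Its kernel is a two-sided ideal, and equals the kernel of $\Psi$. The quotient of $\bigoplus_n\IndCoh(L_n)$ by this kernel is $\bigoplus_n\IndCoh_{\Nilp}(L_n)$. So the Hall structure descends to the quotient, and $\overline\LL^{-1}$ is an $\E_1$-monoidal equivalence.
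\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor:unique} shows that the isomorphisms obtained from \cite{GLC3} in Proposition~\ref{prop:binary} become coherent after rescaling by constants. These constants depend only on the ranks and weights.
\end{remark}

\section{The spherical case}\label{s:spherical}

We end by applying Theorem~\ref{thm:C} near the trivial connections. Let
\[
\Pi=\C\langle x_1,y_1,\dots,x_g,y_g\rangle\big/\big(\textstyle\sum_i[x_i,y_i]\big)
\]
be the preprojective algebra of the $g$-loop quiver, with augmentation ideal $\mathfrak m$. Let $C_\bn$ be the classical stack of $\Pi$-modules with a flag of submodules of type $\bn$. Write $\widehat C_\bn$ for its formal completion along the modules killed by a power of $\mathfrak m$. Write $\widehat L_\bn$ for the formal completion of $L_\bn$ along the unipotent connections.

\begin{lemma}\label{lem:formal}
There are isomorphisms $\widehat L_\bn\simeq\widehat C_\bn$ compatible with all the simplicial maps.
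\end{lemma}

\begin{proof}
The completion of $\C[\pi_1(X)]$ at its augmentation ideal is isomorphic to the $\mathfrak m$-adic completion of $\Pi$. This follows from the existence of symplectic expansions \cite{Mas}. Let $\mathcal U$ be the abelian category of D-modules on $X$ that are unions of unipotent connections. Taking the fiber at a base point therefore identifies $\mathcal U$ with the category of $\mathfrak m$-power torsion $\Pi$-modules. The category $\mathcal U$ is closed under submodules. It is closed under extensions, because connections are compact objects of $\Dmod(X)$.

Let $A$ be a commutative $\C$-algebra of finite type, and let $E$ be an $A$-family of connections with unipotent geometric fibers. The module $A$ has a finite filtration with quotients $A/\mathfrak p$, each contained in an algebraically closed field $\kappa$. The D-module $E\otimes_A\kappa$ is an iterated extension of copies of $\cO_X\otimes\kappa$. Since $E$ is flat over $A$, it follows that $E$ belongs to $\mathcal U$. So $E$ corresponds to an $A\otimes\Pi$-module $V$ which is finite projective over $A$ and is killed by a power of $\mathfrak m$.

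Conversely, such a module $V$ gives an $A$-flat D-module with a finite filtration whose quotients are $\cO_X\otimes(\mathfrak m^jV/\mathfrak m^{j+1}V)$. This D-module is coherent on $X\times\Spec(A)$, and hence is an $A$-family of unipotent connections. The two constructions are mutually inverse, exact, and compatible with base change. So they identify the stacks of flags.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Lemma~\ref{lem:formal} and the proof of Proposition~\ref{prop:hall}, the maps $p$ for the stacks $C_\bn$ are quasi-smooth near the origin, and the $2$-Segal squares are derived cartesian there. Scaling the matrices extends both properties to the whole stacks. Thus $\bigoplus_n\Coh(C_n)$ has a Hall product.

The Hall product of complexes supported on the unipotent connections depends only on the formal stacks $\widehat L_\bn$. The same holds for the nilpotent modules and $\widehat C_\bn$. So Lemma~\ref{lem:formal} identifies these two monoidal categories. It takes the skyscraper sheaves at $0\in C_1$ to those at the trivial connection in $L_1$. In rank one $\overline\LL$ is Laumon's transform, so $\Phi$ takes the latter to the constant sheaves on the varieties $\mathsf{Pic}^d(X)$, up to shift. Since $\Phi$ is fully faithful and monoidal, it identifies the thick monoidal subcategories that these objects generate.
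\end{proof}

\end{document}
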